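\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ux}{\underline{\xi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title{Dirichlet spectrum on non-degenerate manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge 2$, we show that the Dirichlet constant for one linear form takes every value in $[0,1]$ on every smooth non-degenerate submanifold of $\R^n$, curves included. On analytic manifolds each value is taken by Liouville vectors. This extends a theorem of Schleischitz, who treated $\R^n$ itself. The proof covers arbitrary norms and simultaneous approximation as well.
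\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: Dirichlet spectrum, non-degenerate manifolds, unipotent flows\\
Math Subject Classification 2020: 11J06, 11J13, 37A17}

\section{The Dirichlet spectrum of a non-degenerate manifold equals $[0,1]$}

For $\ux\in\R^n$, let $\psi^{\ast}_{\ux}(Q)$ be the least value of $|b_0+b_1\xi_1+\cdots+b_n\xi_n|$ on non-zero integer vectors with $|b_1|,\ldots,|b_n|\le Q$. The Dirichlet constant of $\ux$ is
\[
\Theta^{\ast}(\ux)=\limsup_{Q\to\infty}Q^n\psi^{\ast}_{\ux}(Q)\in[0,1].
\]
We call $\ux$ {\em totally irrational} if $1,\xi_1,\ldots,\xi_n$ are linearly independent over $\Q$, and a {\em Liouville vector} if $\liminf Q^N\psi^\ast_{\ux}(Q)=0$ for every $N$. A $C^\infty$ submanifold of $\R^n$ is {\em non-degenerate} at a point if the partial derivatives of positive order of a parametrisation span $\R^n$ there. For a connected analytic manifold this just says that it lies in no affine hyperplane. We prove the following.

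\begin{theorem}\label{thm1}
Let $n\ge2$ and let $M\subseteq\R^n$ be a $C^\infty$ submanifold that is non-degenerate at some point. Then
\[
\{\Theta^\ast(\ux):\ux\in M\}=[0,1],
\]
and each value is taken at uncountably many totally irrational $\ux\in M$. If $M$ is analytic, these can be chosen to be Liouville vectors.
\end{theorem}

For example, given $n\ge2$ and $c\in[0,1]$, every interval contains transcendental numbers $\xi$ with $\Theta^\ast(\xi,\xi^2,\ldots,\xi^n)=c$.

The case $M=\R^n$ is the main theorem of Schleischitz~\cite{sch}. It followed results on simultaneous approximation in~\cite{as,sch2}. After further progress in~\cite{hsw}, Agin and Weiss~\cite{aw} determined the spectrum for all systems of linear forms other than $1\times1$, and all norms. They refine a method of Khintchine: one moves continuously inside a rational hyperplane until one meets the next. Kleinbock, Moshchevitin and Weiss~\cite{kmw} used Khintchine's method to find totally irrational singular vectors, that is the value $c=0$, on analytic manifolds of dimension at least two. The method does not apply to a curve, which meets a hyperplane in isolated points. The only curves with such vectors recorded in~\cite{kmw} are the rational conics studied by Roy~\cite{roy}. At the other end of the spectrum, almost every point of a non-degenerate curve has $\Theta^\ast=1$, by Shah~\cite{shah09} and Shah and Yang~\cite{sy}. Theorem~\ref{thm1} gives all values, with no condition on the dimension of $M$ and no arithmetic or analyticity assumption.

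The maximum norm plays no role in the proof. Put $d=n+1$ and
\[
g_t=\operatorname{diag}(e^{nt},e^{-t},\ldots,e^{-t}),\qquad u(\ux)=\begin{pmatrix}1&\ux\\0&I_n\end{pmatrix}.
\]

\begin{theorem}\label{thm2}
Let $n$ and $M$ be as in Theorem~\ref{thm1}. Let $f\ge0$ be a continuous function on the space of unimodular lattices in $\R^d$ that vanishes at infinity and has maximum $\Delta>0$. For every $c\in[0,\Delta]$ there are uncountably many totally irrational $\ux\in M$ with
\[
\limsup_{t\to\infty}f(g_tu(\ux)\Z^d)=c.
\]
If $M$ is analytic, they can be chosen to be Liouville vectors.
\end{theorem}

If $f$ is the $d$-th power of the first minimum for the maximum norm, then $\Delta=1$ and the upper limit is $\Theta^\ast(\ux)$, see~\cite[\S~3]{aw}. So Theorem~\ref{thm2} contains Theorem~\ref{thm1}. Taking other norms, or the first minimum of the dual lattice, shows that $M$ has the same Dirichlet spectrum as $\R^n$ for every norm, both for one linear form and for simultaneous approximation.

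\section{Proof of Theorem~\ref{thm2}}

\subsection{Outline}
We work on a curve in $M$ and obtain $\ux$ as a limit of its intersection points with rational hyperplanes. Proposition~\ref{step} leads from one such point to the next, in such a way that $f$ rises to about $c$ in between. The theorem is derived from it in \S\S~\ref{constr},~\ref{verif}.

To prove the proposition we expand a short arc by $g_t$. In the limit it fills out orbits of a Lie group (\S~\ref{arcs}). These orbits provide the room that the curve lacks, and on them we can use the intermediate value argument of Agin and Weiss (\S\S~\ref{roots},~\ref{near}). The process may get stuck at a point that lies on two rational hyperplanes. We avoid such points by using the curvature (\S\S~\ref{second},~\ref{end}). Liouville vectors require a stronger form of this last step, given in \S~\ref{an}.

\subsection{Notation and tools}
We first pass to a curve, in the manner of Pyartli~\cite{py}. Take a chart of $M$ centred at a non-degenerate point, with variables $s_1,\ldots,s_l$. The Taylor series of $1$ and of the $n$ coordinates are linearly independent. Give the variables positive weights that are independent over $\Q$, and choose a basis of the span of these series with distinct lowest monomials. For nearby rational weights these monomials remain strictly lowest and have distinct weights. Scale the weights to integers $a_j$ and substitute $s_j=s^{a_j}$. The basis functions now vanish to distinct finite orders, so their Wronskian is non-zero for small $s>0$.

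Using arc length, we get a curve $\varphi$ in $M$, defined and injective near a compact interval $J$, with
\begin{equation}\label{wr}
|\varphi'|=1,\qquad \det(\varphi',\ldots,\varphi^{(n)})\ne0.
\end{equation}
It is analytic if $M$ is. Fix a compact interval $J_0$ in the interior of $J$.

Norms are Euclidean unless stated otherwise. Write $b\in\R^d$ as $(b_0,\hat b)$, put $e_0=(1,0,\ldots,0)$, and call $b$ {\em horizontal} if $b_0=0$. Put
\[
b(s)=b_0+\hat b\cdot\varphi(s),\qquad \Phi(s,t)=g_tu(\varphi(s)),\qquad f(s,t)=f(\Phi(s,t)\Z^d).
\]
Then $b(s),b'(s),b''(s)\ll|b|$, and
\begin{equation}\label{phi}
\Phi(s,t)b=(e^{nt}b(s),e^{-t}\hat b),\qquad \Phi(s',t)=u\big(e^{dt}(\varphi(s')-\varphi(s))\big)\Phi(s,t).
\end{equation}
When we deal with sequences indexed by $i$, implied constants are independent of $i$, and we pass to subsequences freely.

Let $G=\mathrm{SL}_d(\R)$, and let $\Gamma$ be the principal congruence subgroup of $\mathrm{SL}_d(\Z)$ of some level $q$. We use three known results.

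\smallskip
(E) \cite[Theorem~1.4]{sy}. For an interval $I\subseteq J$ and $x\in G/\Gamma$, the image of normalised Lebesgue measure on $I$ under $s\mapsto\Phi(s,t)x$ tends to the invariant probability measure as $t\to\infty$.

(N) \cite[Proposition~3.2, Theorem~5.2]{km}. Let $\Psi_i:[0,1]\to G$ be polynomial maps of bounded degree such that $\Psi_i(z_i)$ converges for some points $z_i$. Then the images of Lebesgue measure in $G/\Gamma$ form a tight family.

(R) \cite{ratner}, \cite[Proposition~3.2]{shah91}. Let $\mathfrak n\subseteq\mathfrak{sl}_d(\R)$ be a set of nilpotent matrices, $\fl$ the smallest subalgebra defined over $\Q$ that contains it, and $L$ the connected group of $\fl$. Then $L\Gamma/\Gamma$ is the closure of the orbit of the identity coset under the group generated by $\exp(\R\mathfrak n)$.

\smallskip
Let $\mathcal N$ be the class of algebras $\fl$ arising in (R). Over $\C$ they are generated by nilpotent matrices, namely the conjugates of $\mathfrak n$ under $\operatorname{Aut}(\C)$. Hence they are algebraic and have no non-zero characters.

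\subsection{Construction of $\ux$}\label{constr}
Let $0<\eta\le1/2$. A {\em node of type $\eta$} is a pair $(v,\sigma)$, with $v\in\Z^d$ primitive and $\sigma\in J$, such that
\[
v(\sigma)=0,\qquad \eta/2<|v'(\sigma)|/H<\eta,\qquad\text{where } H=|\hat v|\asymp|v|.
\]
We call $H$ its height. Given $R\ge1$, put $X=RH$. The node is {\em $R$-good} if at least one of the following holds:
\begin{itemize}
\item[(a)] some $x\in\Z^d$ has $|x|\le X$ and $0<|x(\sigma)|\le X^{-n}$;
\item[(b)] every $x\in\Z^d$ with $|x|\le RX$ and $x(\sigma)=0$ is a multiple of $v$.
\end{itemize}

Fix $c\in(0,\Delta)$ and $\delta>0$. By Mahler's criterion we can fix $\ve\in(0,1)$ such that
\begin{equation}\label{eps}
f<c/2\ \text{ on all lattices with a non-zero vector of length at most }2\ve.
\end{equation}
Put $T=\log(H/\ve)$, so that $f(\sigma,t)<c/2$ for $t\ge T$. Given also $R$ and $a\in\R$, a {\em successor} of $(v,\sigma)$ is a node $(w,\sigma')$, of height $H'$, with
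\begin{equation}\label{succ}
H'\ge2H,\quad |\sigma'-\sigma|\le R^{-1}H^{-d},\quad |\sigma'-a|\ge H'^{-d},\quad \Big|\sup_{t\ge T}f(\sigma',t)-c\Big|<\delta.
\end{equation}

\begin{proposition}\label{step}
There is $\eta_0=\eta_0(\varphi,\ve)>0$ such that the following holds for $\eta\le\eta_0$ and $\eta'\le1/2$.
\begin{itemize}
\item[(i)] Let $R$ be large enough and let $R'\ge1$ be arbitrary. Then there is $H_0$ such that every $R$-good node of type $\eta$ with $\sigma\in J_0$ and $H\ge H_0$ has, for every $a$, an $R'$-good successor of type $\eta'$.
\item[(ii)] If $\varphi$ is analytic, the same holds with $R=H^m$ and $R'=H'^{m'}$, for any fixed integers $m,m'\ge1$.
\end{itemize}
In both cases there are $R'$-good nodes of type $\eta'$ and arbitrarily large height, arbitrarily close to the midpoint of $J_0$.
\end{proposition}

It is essential in (i) that $R$ does not depend on $R'$.

Assume the proposition for now. Let $c\in[0,\Delta]$, and let $a_1,a_2,\ldots$ be any real numbers. Choose $c_m\in(0,\Delta)$ with $c_m\to c$, put $\delta_m=1/m$, and choose corresponding decreasing $\ve_m$ and $\eta_m\le\eta_0(\varphi,\ve_m)$. Choose increasing $R(m)\ge4m\ve_m^{-d}$, large enough for (i) with these parameters and $\eta'\in\{\eta_m,\eta_{m+1}\}$. A node has {\em level $m$} if it is $R(m)$-good and of type $\eta_m$. In the analytic case we use $H^m$ in place of $R(m)$.

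There are thresholds $H(m)\ge R(m)$ above which a node of level $m$ with $\sigma\in J_0$ has successors of both levels $m$ and $m+1$. Start with a node $(v_1,\sigma_1)$ of level $1$ and large height, near the midpoint of $J_0$. Given $(v_j,\sigma_j)$ of level $m=m(j)$ and height $H_j$, let $(v_{j+1},\sigma_{j+1})$ be a successor for $a=a_j$. We take it of level $m+1$ if $H_j\ge H(m+1)$, and of level $m$ otherwise. The heights at least double, so $m(j)\to\infty$. By \eqref{succ} the $\sigma_j$ stay in $J_0$ and tend to a limit $s$ with
\begin{equation}\label{tail}
|s-\sigma_j|\le 2R(m(j))^{-1}H_j^{-d}.
\end{equation}
We put $\ux=\varphi(s)$.

\subsection{Proof that the upper limit is $c$, and Liouville property}\label{verif}
Let $T_j=\log(H_j/\ve_{m(j)})$. For $t\le T_j$, \eqref{tail} gives $e^{dt}|s-\sigma_j|\le1/m(j)$. By \eqref{phi} and uniform continuity of $f$,
\[
\max_{T_{j-1}\le t\le T_j}f(s,t)=\max_{T_{j-1}\le t\le T_j}f(\sigma_j,t)+o(1).
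\]
By \eqref{succ} we have $\sup_{t\ge T_{j-1}}f(\sigma_j,t)\to c$, while $f(\sigma_j,t)<c_{m(j)}/2$ for $t\ge T_j$. So the right hand side tends to $c$, and $\limsup f(s,t)=c$.

By \eqref{succ} and \eqref{tail}, $s\ne a_j$ for all $j$. As the $a_j$ were arbitrary, there are uncountably many such $s$. By \eqref{wr} each non-zero $b$ has finitely many zeros in $J$, so all but countably many of the $\ux$ are totally irrational. In the analytic case $|s-\sigma_j|\le2H_j^{-m(j)-d}$. Hence $|v_j(s)|\ll H_j^{-m(j)}$, and $\ux$ is a Liouville vector.

It remains to prove Proposition~\ref{step}.

\subsection{Limits of short arcs}\label{arcs}
Consider intervals $I_i\subseteq J$ tending to a point $\sigma_\infty$, and times $t_i$ with
\[
N_i:=|I_i|e^{dt_i}\to\infty.
\]
Define $\lambda(b)=\varphi'(\sigma_\infty)\cdot\hat b$, the matrix $E:b\mapsto\lambda(b)e_0$, and $u_r=\exp(rE)$. Call a point of $G/\Gamma$ {\em frequent} if, for each of its neighbourhoods, the proportion of $s\in I_i$ for which $\Phi(s,t_i)\Gamma$ lies in it has positive lower limit.

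The next lemma is a focusing statement of the kind found in~\cite{ems,rz}. Its proof uses the linearisation method of Dani and Margulis~\cite{dm}.

\begin{lemma}\label{focus}
Assume $|I_i|\le e^{-t_i/2}$, $s_i\in I_i$ and $\Phi(s_i,t_i)\Gamma\to g\Gamma$. Along a subsequence there is $\fl\in\mathcal N$, with group $L$, such that
\begin{itemize}
\item[(i)] $gLg^{-1}$ contains all $u_r$, and every point of $gL\Gamma/\Gamma$ is frequent;
\item[(ii)] if $s_i'=s_i+o(|I_i|)$, then $\Phi(s_i',t_i)\in(1+o(1))gL\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\gamma_i\in\Gamma$ with $\Phi(s_i,t_i)\gamma_i\to g$. Parametrise $I_i$ affinely by $z\in[0,1]$, with $s_i$ corresponding to $z_i\to z_\infty$. Replace $\varphi$ by its Taylor polynomial of degree $2d$ at $s_i$. Since $e^{dt_i}|I_i|^{2d+1}\to0$, this changes $\Phi(s,t_i)\gamma_i$ by a left factor $1+o(1)$ for bounded $z$. We obtain polynomial maps $\Psi_i(z)$ of bounded degree. The polynomials $\Xi_i=\Psi_i'\Psi_i^{-1}$ satisfy $\Xi_i/N_i\to E$.

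By (N), the images of Lebesgue measure under $z\mapsto(z,\Psi_i(z)\Gamma)$ converge along a subsequence to a probability measure $\mu$ on $[0,1]\times G/\Gamma$. Let $\Sigma$ be its support, with fibres $\Sigma_z$. Almost all fibres are non-empty.

Represent an $l$-dimensional $\fl\in\mathcal N$ by a primitive vector $p\in\bigwedge^l\mathfrak{sl}_d(\Z)$. It is fixed by $L$. We consider the following property of $\fl$, which holds for $\fl=0$, $p=1$.
\begin{itemize}
\item[$(*)$] $\Psi_i(z)p$ converges to a polynomial $p(z)$. Whenever $p(z)\ne0$, the connected group $L_z$ of the algebra $\fl_z$ represented by $p(z)$ preserves $\Sigma_z$.
\end{itemize}
Assume $(*)$ and put $Z_i=\max_{[0,1]}|\Xi_i\wedge\Psi_ip|$. Let $\Xi_i^\perp$ be the component of $\Xi_i$ orthogonal to $\operatorname{Ad}(\Psi_i)\fl$, so that $|\Xi_i^\perp|=|\Xi_i\wedge\Psi_ip|/|\Psi_ip|$. Then
\begin{equation}\label{ode}
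\text{if } B_i'=\Xi_i^\perp B_i \text{ and } B_i=\Psi_i \text{ at one point, then }\Psi_i(z)\in B_i(z)L\text{ for all }z.
\end{equation}
Indeed, $h=B_i^{-1}\Psi_i$ satisfies $h^{-1}h'=\Psi_i^{-1}(\Xi_i-\Xi_i^\perp)\Psi_i\in\fl$.

In Steps 1 to 3 we assume $Z_i\to\infty$ and find an algebra of larger dimension with $(*)$. We may assume that $\Xi_i\wedge\Psi_ip/Z_i$ tends to a non-zero polynomial $\omega$. Call $z\in(0,1)$ regular if $p(z)\neq0$ and $\omega(z)\ne0$. On the regular set, $\Xi_i^\perp/Z_i$ converges locally uniformly to some $W(z)\notin\fl_z$, and $\omega(z)=W(z)\wedge p(z)$.

Step 1: The direction $W$. Suppose $(z_i',\Psi_i(z_i')\Gamma)\to(z,x)$ along a subsequence, with $z$ regular. Write $\Psi_i(z_i')=k_i\delta_i$ with $k_i\to k$ and $\delta_i\in\Gamma$. The integer vectors $\delta_ip$ are bounded, so we may take them constant. Then $L'=\delta_iL\delta_i^{-1}$ is constant, $L_z=kL'k^{-1}$, and \eqref{ode} gives
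\begin{equation}\label{shift}
\Psi_i(z_i'+r/Z_i)\in\big(\exp(rW(z))+o(1)\big)kL'\delta_i\qquad(r\in\R).
\end{equation}
Let $y$ be an $L'$-fixed vector in a representation of $G$. The polynomials $r\mapsto\Psi_i(z_i'+r/Z_i)\delta_i^{-1}y$ have bounded degree and tend to $\exp(rW(z))ky$, which is therefore a polynomial in $r$. For $y=\delta_ip$ this limit is the constant $p(z)$, so $W(z)$ normalises $\fl_z$.

By Chevalley's theorem we can also choose $y$ so that the stabiliser of $ky$ has Lie algebra $\fl_z$. The semisimple part of $W(z)$ kills $ky$, so it lies in $\fl_z$. Thus $W(z)$ is congruent to a nilpotent matrix modulo $\fl_z$. Finally, $L'\Gamma$ is closed by (R). So by \eqref{shift} all limit points of $\Psi_i(z_i'+r/Z_i)\Gamma$ lie in $L_z\exp(rW(z))x$.

Step 2: For regular $z$, $\exp(rW(z))$ preserves $\Sigma_z$. Let $O$ be a small neighbourhood of $(z,x)\in\Sigma$. The set of $z'$ with $(z',\Psi_i(z')\Gamma)\in O$ has measure $\gg1$, and so has its translate by $r/Z_i$. As $\mu$ is a probability measure, we can choose $z_i'$ in this set such that, along a subsequence,
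\[
(z_i',\Psi_i(z_i')\Gamma)\to(z',x')\in\overline O,\qquad \Psi_i(z_i'+r/Z_i)\Gamma\to x''\in\Sigma_{z'}.
\]
By Step 1 and $(*)$, $\exp(rW(z'))x'\in\Sigma_{z'}$. Now shrink $O$ and use that $\Sigma$ is closed.

Step 3: Linearisation. Let $(z,x)\in\Sigma$ with $z$ regular and $x=k\Gamma$. Let $\fh(z,x)$ be the smallest algebra containing $\fl_z+\R W(z)$ such that $\operatorname{Ad}(k^{-1})\fh(z,x)$ is defined over $\Q$. By Step 1 the latter algebra is the smallest rational one containing the nilpotent elements of $\operatorname{Ad}(k^{-1})(\fl_z+\R W(z))$. By Step 2 and (R), the orbit of $x$ under the group of $\fh(z,x)$ lies in $\Sigma_z$.

Let $l'>l$ be the least value that $\dim\fh$ takes on a set of positive measure. Let $\mathcal P$ be the $\Gamma$-invariant set of primitive vectors of the $l'$-dimensional members of $\mathcal N$. A decomposable $l'$-vector $y$ represents a space containing $\fl_z+\R W(z)$ if and only if its wedge product with every contraction of $\omega(z)$ by an $l$-covector vanishes. Write this as $A(z)y=0$, where the linear map $A(z)$ is polynomial in $z$.

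Take a compact set $C$ of positive measure on which $\dim\fh=l'$ and on which the vector in $k\mathcal P$ representing $\fh$ is bounded. Up to sign, this is the only $y\in k\mathcal P$ with $A(z)y=0$. Let $\theta>0$ be small, and put
\[
\|y\|_z=|(y/\rho,\ A(z)y/\beta)|.
\]
Fix $\rho$ large, and let $\beta>0$ be any sufficiently small number. By compactness of $C$ and discreteness of $\mathcal P$, there is a neighbourhood $O$ of $C$ with this property: for $(z,k\Gamma)\in O$, exactly one pair $\pm y\in k\mathcal P$ has $\|y\|_z\le1$, and this pair has $\|y\|_z<\theta$.

For large $i$ the open set $V$ of $z$ with $(z,\Psi_i(z)\Gamma)\in O$ has measure above $\mu(C)/2$. For $z\in V$ let $\Psi_i(z)y_z$, with $y_z\in\mathcal P$, be the vector just described. Let $J_z$ be the component of $z$ in $\{z'\in[0,1]:\|\Psi_i(z')y_z\|_{z'}<1\}$. On $V\cap J_z$ this norm is below $\theta$. If $J_z\ne[0,1]$, its supremum on $J_z$ is $1$. Its square is a polynomial of bounded degree, so Remez's inequality then gives $|V\cap J_z|\le\mu(C)|J_z|/4$ if $\theta$ was small enough. Every compact subset of $V$ has a cover by intervals $J_z$ with multiplicity at most two. Hence $J_z=[0,1]$ for some $z$.

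Evaluating at $z_i$ shows that this $y_z$ lies in a finite set independent of $i$ and $\beta$. Letting $\beta\to0$, we find $p'\in\mathcal P$ and a subsequence on which $\Psi_ip'$ tends to a polynomial $p'(z)$ with $A(z)p'(z)=0$. For $(z,k\Gamma)\in\Sigma$ we have $p'(z)\in k\mathcal P$ by discreteness. So $p'(z)$ represents an algebra containing $\fh$, and equal to $\fh$ almost everywhere by the choice of $l'$. By continuity, $(*)$ holds for $p'$.

Step 4: Conclusion. Start from $\fl=0$, where $Z_i\asymp N_i$ and $W$ is a multiple of $E$, and repeat Steps 1 to 3. We end with an algebra $\fl$ satisfying $(*)$ for which $Z_i$ is bounded and $E\in\fl_z$ whenever $p(z)\ne0$. As $p(z_\infty)=gp\ne0$, the $\Xi_i^\perp$ are uniformly bounded on a neighbourhood of $z_\infty$ in $\R$. There the solutions of \eqref{ode} with $B_i(z_i)=\Psi_i(z_i)$ converge uniformly, along a subsequence, to some $B$ with $B(z_\infty)=g$. This gives (ii).

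It also gives $\Sigma_z\subseteq B(z)L\Gamma/\Gamma$ and $L_z=B(z)LB(z)^{-1}$ near $z_\infty$. By $(*)$ the inclusion is an equality whenever $\Sigma_z\ne\emptyset$. Letting $z\to z_\infty$ proves (i).
\end{proof}

\subsection{Roots}\label{roots}
For $k\in G$ put $F(k)=\sup_{t\ge0}f(g_tk\Z^d)$. This function is lower semicontinuous. For $0\ne w\in\Z^d$ it is continuous on
\[
Z(w)=\{k\in G:kw\text{ is horizontal}\},
\]
because there $g_tkw\to0$ locally uniformly. A {\em root} is a pair $(k,w)$ with $k\in Z(w)$ and $\lambda(kw)\ne0$. It has {\em type $\eta'$} if $\eta'/2<|\lambda(kw)|/|kw|<\eta'$. Roots give nodes in the following way.

\begin{lemma}\label{transfer}
Let $k\Gamma$ be frequent, and let $\mathcal A_i\subseteq\R$ be sets of $o(N_i)$ points. There are $s_i\in I_i$ and $\gamma_i\in\Gamma$ with $\Phi(s_i,t_i)\gamma_i\to k$ and the following property. For each root $(u_rk,w)$ and all large $i$, the vector $w_i=\gamma_iw$ has a zero
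\[
\sigma_i'=s_i+(r+o(1))e^{-dt_i}\in I_i,\qquad\text{with}\quad e^{dt_i}\operatorname{dist}(\sigma_i',\mathcal A_i)\to\infty.
\]
Moreover $|w_i|\asymp|w_i'(\sigma_i')|\asymp e^{t_i}$, $\Phi(\sigma_i',t_i)\gamma_i\to u_rk$, and $\sup_{t\ge t_i}f(\sigma_i',t)\to F(u_rk)$. If the root has type $\eta'$, the primitive part of $w_i$ and $\sigma_i'$ form a node of type $\eta'$.
\end{lemma}

\begin{proof}
Add the endpoints of $I_i$ to $\mathcal A_i$. If $K_i\to\infty$ slowly, the points within $K_ie^{-dt_i}$ of $\mathcal A_i$ make up a proportion $o(1)$ of $I_i$. So $s_i$ can be chosen outside this set. By \eqref{phi}, $\Phi(s_i+re^{-dt_i},t_i)\gamma_i\to u_rk$ locally uniformly in $r$. The first coordinate of $u_rkw$ is a non-constant affine function of $r$, which gives the zero. The rest follows from \eqref{phi} and the continuity of $F$ on $Z(w)$.
\end{proof}

Now let $S\subseteq G$ be a closed connected subgroup containing all $u_r$, with Lie algebra $\fs$, and let $\Omega=Sg$ be a coset. A root {\em in $\Omega$} is one with $k\in\Omega$. Let $\mathcal T$ be the space of functionals $y\mapsto(Wy)_0$, $W\in\fs$, on horizontal vectors. It contains $\lambda$. Part (ii) of the next lemma adapts the argument of~\cite{aw}.

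\begin{lemma}\label{ivt}
Assume $\dim\mathcal T\ge2$.
\begin{itemize}
\item[(i)] Let $(k,w_1)$ be a root in $\Omega$. There are roots $(k',w_2)$ in $\Omega$, with $k'$ arbitrarily close to $k$, such that $Z(w_1)$ and $Z(w_2)$ meet transversally in $\Omega$ at $k'$. We can take $w_2$ in any residue class modulo $q$, with arbitrarily long primitive part, and with the direction of $k'w_2$ arbitrarily close to any given horizontal direction.
\item[(ii)] If $F<c$ at some root in $\Omega$ and $F\ge c$ at some point of $\Omega$, then $|F-c|<\delta$ at some root in $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y_1,y_2$ be horizontal vectors with $\lambda(y_j)\ne0$ that are linearly independent as functionals on $\mathcal T$. For given $y_1$, such $y_2$ are dense. The map $h\mapsto((hy_1)_0,(hy_2)_0)$ on $S$ is a submersion at the identity. So for $k\in\Omega$ the implicit function theorem gives the following.

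$(**)$ If the directions of $kw_1,kw_2$ are close to those of $y_1,y_2$, then in a fixed neighbourhood of $k$ in $\Omega$ the sets $Z(w_1),Z(w_2)$ are connected hypersurfaces consisting of roots. They meet transversally at a point that tends to $k$ as the directions converge.

The directions of the vectors in a residue class are dense, so (i) follows with $y_1=kw_1$.

Suppose (ii) fails. Then each root in $\Omega$ is low, meaning $F\le c-\delta$, or high, meaning $F\ge c+\delta$. Roots are dense in $\Omega$, since a small $u_r$ makes $kw$ horizontal when its direction is close to that of $y_1$. By lower semicontinuity both kinds occur. As $\Omega$ is connected, some $k$ is a limit of low roots $(k_1,w_1)$ and of high roots $(k_2,w_2)$. By (i) and the continuity of $F$ on each $Z(w)$, we may assume that the direction of $k_jw_j$ tends to that of $y_j$. The two hypersurfaces in $(**)$ are then entirely low and entirely high, respectively. But they meet.
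\end{proof}

\subsection{The arc near a node}\label{near}
Let $(v,\sigma)$ be a node of type $\eta$ and large height, with $\sigma\in J_0$. Let $R\ge\ve^{-d}$ and $X=RH$. If $|s-\sigma|\le h\le H^{-d}$, then $|v(s)|\le Hh$. So \eqref{phi} and \eqref{eps} give
\begin{equation}\label{vlow}
f(s,t)<c/2\qquad\text{if }t\ge T\text{ and }e^{nt}Hh\le\ve.
\end{equation}

Call $x\in\Z^d$ a {\em companion} if $|x|\le RX$ and $0<|x(\sigma)|\le H^{-1}X^{1-n}$. For a companion put
\[
Y=\max(|x|,X),\qquad h=|x(\sigma)|/Y\le R^{-n}H^{-d},\qquad I(x)=[\sigma-h,\sigma+h].
\]
Note that $e^{dT}h\le1$, and that \eqref{vlow} applies on $I(x)$ while $t\geq T$ and $e^{dt}h\le1$. Let $t(x)$ be the first $t\ge T$ with $\max_{s\in I(x)}f(s,t)=c$. It exists by (E), and $e^{dt(x)}h>1$.

On $I(x)$ we have $|x(s)|\ll Yh$. Hence $|\Phi(s,t)(v\wedge x)|\ll e^{(n-1)t}HYh$ once $e^{dt}h\ge1$. A plane lattice of covolume at most $\ve^2$ has a non-zero vector of length at most $2\ve$. So \eqref{eps} yields
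\begin{equation}\label{tx}
e^{(n-1)t(x)}H|x(\sigma)|\gg1,\qquad\text{that is}\qquad he^{dt(x)}\gg\frac{e^{2t(x)}}{HY}.
\end{equation}

\begin{lemma}\label{key}
Let $\eta\le\eta_0(\varphi,\ve)$. Let $(v_i,\sigma_i)$ be $R_i$-good nodes as above, with $H_i\to\infty$. Assume that one of the following holds.

Case 1: There are companions $x_i$ with $e^{t(x_i)}/Y_i\to\infty$.

Case 2: $R_i\to\infty$, and Case 1 holds along no subsequence.

\noindent Then along a subsequence there are $I_i$, $t_i$ and a coset $\Omega=Sg$ as in \S~\ref{roots} such that
\begin{itemize}
\item[(i)] $|s-\sigma_i|\le R_i^{-1}H_i^{-d}$ and $f(s,t)\le c$ for $s\in I_i$ and $T_i\le t\le t_i$;
\item[(ii)] $t_i=t(x_i)$ in Case 1, $e^{t_i}\asymp X_i$ in Case 2, and always $N_i\gg e^{t_i}/H_i\to\infty$;
\item[(iii)] $k\Gamma$ is frequent for all $k\in\Omega$;
\item[(iv)] either $(\alpha)$ $\dim\mathcal T\ge2$ and $|F-c|<\delta$ at some root in $\Omega$, or $(\beta)$ $|F-c|<\delta$ on a non-empty open subset of $\Omega$.
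\end{itemize}
\end{lemma}

\begin{proof}
We mostly omit the index $i$.

Case 1: Put $t=t(x)$ and choose $s_i\in I(x)$ with $f(s_i,t)=c$. Let $I=I(x)$ if $2h\le e^{-t/2}$. Otherwise let $I$ be a subinterval of length $e^{-t/2}$ containing $s_i$. Then (i) holds, and (ii) follows from \eqref{tx}. As $c>0$, we may assume $\Phi(s_i,t_i)\Gamma\to g\Gamma$, and then $F(g)\ge c$. Lemma~\ref{focus} gives (iii) with $S=gLg^{-1}$.

We claim that there are integer vectors $w$, with zeros $s_i'=s_i+o(|I|)$, such that $|w'(s_i')|\asymp|w|=o(e^t)$. If $|I|=e^{-t/2}$, take an integer vector nearest to the real vector $b$ with $b(s_i)=0$ and $\hat b=e^{3t/4}\varphi'(s_i)$. If $I=I(x)$, consider $b=v(s_i)x-x(s_i)v$. It satisfies $b(s_i)=0$ and $|b|\ll HYh$. Since $vx''-xv''\ll HYh$ on $I$,
\[
|b'(s_i)|=|x(\sigma)v'(\sigma)|+O(HYh^2)\gg HYh.
\]
Rescale $b$ to have length $K$, where $Y=o(K)$ and $K=o(e^t)$, and round its coefficients with respect to $v,x$ to integers. The resulting $w$ has $|w(s_i)|\ll Yh$ and $|w'(s_i)|\asymp|w|\asymp K$. This proves the claim.

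By Lemma~\ref{focus}(ii) we now get $k_i\in\Omega$ and non-zero $w_i\in\Z^d$ such that $y_i=k_iw_i$ satisfies
\[
y_i\to0,\qquad (y_i)_0=o(|y_i|),\qquad |\lambda(y_i)|\gg|y_i|.
\]
Applying a small $u_r$ gives a root in $\Omega$ with $F\le c/2$. If $\dim\mathcal T\ge2$, Lemma~\ref{ivt}(ii) gives $(\alpha)$.

Assume now that $\mathcal T=\R\lambda$. View functionals as rows, and let $e_0^\ast$ be the first coordinate. Then $e_0^\ast\fs$ lies in the plane $\Pi=\R e_0^\ast+\R\lambda$. For $W\in\fs$ we have $\lambda W=e_0^\ast[E,W]+e_0^\ast WE\in\Pi$. So $S$ preserves $\Pi$.

The line $\R\lambda$ is not $S$-invariant. Otherwise $L$ would fix $\lambda g$, so $\lambda g$ would be a real combination of $L$-fixed integer rows $m$. For these, $mw_i=mg^{-1}y_i\to0$, so $mw_i=0$ for large $i$. This would give $\lambda(y_i)=0$, which is false. Since $\fs$ contains $E$ and has no characters, it acts on $\Pi$ as $\mathfrak{sl}(\Pi)$.

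If $\Pi$ annihilates a non-zero vector $gw$ with $w\in\Z^d$, then $\Omega\subseteq Z(w)$. In that case $F$ is continuous on $\Omega$, so it takes the value $c$, and $(\beta)$ holds.

Otherwise we show that $F\le c$ on $\Omega$. This gives $(\beta)$ near $g$, by lower semicontinuity. Use the rational structure defined by $g\Z^d$. The conjugates of $\Pi_1=\Pi\otimes\C$ under $\operatorname{Aut}(\C)$ are irreducible $\fs$-modules, and by assumption they span all rows. So the space of rows is a direct sum $\Pi_1\oplus\cdots\oplus\Pi_m$ of conjugates. As $E$ has rank one, it kills $\Pi_2,\ldots,\Pi_m$. Hence $\Pi_1$, and with it each conjugate, is a full isotypic component. The commutant of $\fs$ is therefore $\mathbb K\otimes\R$ for a number field $\mathbb K$. Also, the ideal generated by $E$ shows that $S$ contains $\mathrm{SL}(\Pi)$, acting trivially on the other summands.

The matrix $g_t$ preserves $\Pi$. It acts on the other summands by $e^{-t}$, since they annihilate $e_0$. Thus $g_t\in z_tS$, where $z_t$ is a one-parameter subgroup of $(\mathbb K\otimes\R)^\times$ of determinant one. By Dirichlet's unit theorem there are $\tau_j\to\infty$ with $z_{-\tau_j}g\Gamma\to g\Gamma$. So each point of $g_t\Omega\Gamma/\Gamma$ is a limit of points of $g_{t-\tau_j}\Omega\Gamma/\Gamma$. For $t-\tau_j\le0$ we have $f\le c$ on these sets, by (i), (iii) and $t_i-T_i\to\infty$. Hence $F\le c$ on $\Omega$.

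\smallskip
Case 2: We first note that
\begin{equation}\label{no}
\text{no subsequence has } x\in\Z^d\setminus\Z v \text{ with } |x|=O(X) \text{ and } x(\sigma)=o(H^{-1}X^{1-n}).
\end{equation}
Indeed, such vectors with $x(\sigma)\ne0$ lead to Case 1 by \eqref{tx}. In particular (a) fails for large $i$. So (b) holds, and this excludes $x(\sigma)=0$.

Next we find $w\in\Z^d\setminus\Z v$ with
\begin{equation}\label{w}
|w|\asymp|w'(\sigma)|\asymp X,\qquad |w(\sigma)|\ll H^{-1}X^{1-n},\qquad V:=\frac{|v'(\sigma)|\,|w(\sigma)|\,|w|^n}{|w'(\sigma)|}\le\ve^d.
\end{equation}
In this search, implied constants depend only on $\varphi$. Project $\Z^d$ orthogonally to $v^\perp$, and give $v^\perp$ the norm $\max(|b|/X,\,HX^{n-1}|b(\sigma)|)$. The covolume of the lattice and the volume of the unit ball are both $\asymp1/H$. Every lattice point lifts to an integer vector within distance $|v|=o(X)$. Let $\theta>0$ be small.

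If the first minimum is at most $\theta$, let $x$ be such a lift of a shortest vector, and put $w=x\pm\lfloor\theta X/H\rfloor v$. For a suitable sign, $|w'(\sigma)|\ge\theta\eta X/4$. Also $|w|\ll\theta X$ and $|w(\sigma)|\le\theta H^{-1}X^{1-n}$. Hence $V\ll\theta^n$.

Otherwise the covering radius is $\ll\rho:=\theta^{1-n}$, by Minkowski's second theorem. Let $b(\sigma)=0$ and $\hat b=K\rho X\varphi'(\sigma)$, with $K$ a large constant. There is $w\in\Z^d$ with $|w-b|\ll\rho X$ and $|w(\sigma)|\ll\rho H^{-1}X^{1-n}$. Then $|w|\asymp\rho X$ and $|w'(\sigma)|>|\hat w|/2$. So $w\notin\Z v$ and $V\ll\eta\rho^n$.

Choosing first $\theta$ and then $\eta_0$ small gives \eqref{w} in both situations.

By \eqref{no}, $|w(\sigma)|\asymp H^{-1}X^{1-n}$. So $w$ has a zero $s_i$ with
\[
h:=|s_i-\sigma|\sim|w(\sigma)/w'(\sigma)|\asymp H^{-1}X^{-n}.
\]
Put $I=[\sigma-h,\sigma+h]$ and define $t$ by $e^{nt}Hh=\ve$. Then $e^t\asymp X$ and $N\asymp R$, which gives (ii). Part (i) follows from \eqref{vlow} and $n\ge2$. We may assume $\Phi(s_i,t)v\to\beta e_0$ with $\beta\ne0$.

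Suppose that $x\in\Z^d$, that $\Phi(s_i,t)x$ is bounded, and that $\lambda(\Phi(s_i,t)x)\to0$. Then $|x|=O(X)$, $x(s_i)=O(X^{-n})$ and $x'(s_i)=o(X)$. Hence $x(\sigma)=o(H^{-1}X^{1-n})$, and $x\in\Z v$ by \eqref{no}.

This shows, first, that the lattices $\Phi(s_i,t)\Z^d$ have no non-zero vectors tending to $0$. So we may assume $\Phi(s_i,t)\Gamma\to g\Gamma$. Second, $\lambda$ is injective on $g\Z^d/\Z\beta e_0$. Put $S=u(\R^n)$. Since $\beta e_0\in g\Z^d$, the orbit $Sg\Gamma/\Gamma$ is a torus, whose dual lattice is commensurable with $\{\hat y/\beta:y\in g\Z^d\}$. By Kronecker's theorem the points $u_rg\Gamma$ are dense in this torus. So Lemma~\ref{focus}(i) gives (iii).

The vectors $\Phi(s_i,t)w$ tend to a horizontal $y\in g\Z^d$ with $\lambda(y)\ne0$, and $|\beta||y|^n\le\ve^d$ by \eqref{w}. So for every $\tau$ one of $g_\tau\beta e_0$ and $g_\tau y$ has length at most $\ve$. This is a root with $F(g)\le c/2$. By (E), $F>c$ somewhere on $\Omega=Sg$. As $\dim\mathcal T=n\ge2$, Lemma~\ref{ivt}(ii) gives $(\alpha)$.
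\end{proof}

Call a root in $\Omega$ {\em admissible} if it has type $\eta'$ and $|F-c|<\delta$ there. In the situation of Lemma~\ref{key},
\begin{equation}\label{adm}
\text{every residue class modulo $q$ contains the vector $w$ of an admissible root.}
\end{equation}
Under $(\alpha)$ this follows from Lemma~\ref{ivt}(i). Under $(\beta)$, fix $k$ in the open set. Choose $w$ with the direction of $kw$ close to a horizontal direction of type $\eta'$, and apply a small $u_r$. In this case all the roots have the form $(u_rk,w)$ with the same $k$.

Apply Lemma~\ref{transfer} with the point $a$ of \eqref{succ} included in $\mathcal A_i$. By Lemma~\ref{key}(i)--(iii), each admissible root yields successors of $(v_i,\sigma_i)$ of type $\eta'$ for all large $i$. It remains to find good ones.

\subsection{Avoiding a second hyperplane}\label{second}
We need two algebraic facts.

\smallskip
(B) \cite[Proposition~18.10]{harris}. If an irreducible complex projective variety of positive dimension lies in no hyperplane, then its section by a general hyperplane spans that hyperplane. The section is irreducible if the variety has dimension at least two.

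(L) \cite{jks}. Let finitely many polynomials $P_j$ on $\C^d$ of degree at most $D$ have a non-empty common zero set $\mathcal Y$. Then $\operatorname{dist}(\zeta,\mathcal Y)^{\ell}\ll\max_j|P_j(\zeta)|$ on bounded sets, where the integer $\ell=\ell(D)$ depends only on $D$ and $d$.

\begin{lemma}\label{rigid}
There is a prime $p=p(n)$ with the following property. Let $B\ge1$, $t\ge t_0(B)$ and $s\in J$, and assume that $\Phi(s,t)\Z^d$ has first minimum at least $1/B$. Let $w_j\in\Z^d$, $1\le j\le p^d$, represent all residue classes modulo $p$, and have zeros $\sigma_j$ with
\[
|\sigma_j-s|\le Be^{-dt},\qquad |w_j|\le Be^t,\qquad |w_j'(\sigma_j)|\ge e^t/B.
\]
Then for some $j$, every $x\in\Z^d$ with $|x|\le Be^t$ and $x(\sigma_j)=0$ is proportional to $w_j$.
\end{lemma}

\begin{proof}
The prime is chosen below. Suppose that for some $B$ there are counterexamples with $t_i\to\infty$, with a vector $x_j$ for each $j$. Choose $\gamma_i\in\mathrm{SL}_d(\Z)$ such that $k_i=\Phi(s_i,t_i)\gamma_i$ converges. The vectors $\gamma_i^{-1}w_j$ and $\gamma_i^{-1}x_j$ are bounded. We take them constant and call them $w_j,x_j$ again. The $w_j$ still represent all classes. Put $\tau=e^{-dt_i}$, and let
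\[
\zeta_i(r)=\Big(1,\frac{\varphi(s_i+r\tau)-\varphi(s_i)}{\tau}\Big)k_i
\]
be the first row of $\Phi(s_i+r\tau,t_i)\gamma_i$. The $\zeta_i$ converge with their derivatives to an affine map, and $|\zeta_i'w_j|\gg1$. So for $w$ in a small neighbourhood $O$ of the $w_j$, the equation $\zeta_i(r)w=0$ has a unique solution $r_i(w)$ in $[-2B,2B]$. By assumption, $\zeta_i(r_i(w_j))x_j=0$.

Let $\mathcal E_D$ be the space of rows $P(w)$ of real polynomials of degree at most $D$ such that $P(w)w=0$ identically and $P(w_j)x_j=0$ for all $j$. We claim that for each $m$ there are $D=D(m)$, depending only on $m$ and $d$, and $P_i\in\mathcal E_D$ with
\begin{equation}\label{approx}
P_i(w)=\alpha_i(w)\zeta_i(r_i(w))+O(\tau^m),\qquad|\alpha_i(w)|\asymp1\qquad(w\in O).
\end{equation}
Write $\zeta_i(r)=a_i+rb_i+\tau\chi_i(r)+O(\tau^m)$, where $\chi_i$ is a polynomial of degree at most $m$ with bounded coefficients. Starting from $r=0$, apply the map $r\mapsto-(a_iw+\tau\chi_i(r)w)/(b_iw)$ a total of $m$ times. This gives $r_i(w)$ up to $O(\tau^m)$. Substitute the result into the Taylor polynomial and multiply by a power $\alpha_i(w)$ of $b_iw$ to clear denominators. We get a polynomial row satisfying \eqref{approx}. It satisfies the fixed linear conditions defining $\mathcal E_D$ up to $O(\tau^m)$, so a correction of this size puts it in $\mathcal E_D$.

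Put $D_0=1$, $m_l=n\ell(nD_l+1)$ and $D_{l+1}=\max(D_l,D(m_l))$. Let $p>nD_n$ be a prime. No non-zero real polynomial of degree less than $p$ vanishes at all $w_j$. Otherwise one with coprime integer coefficients would, and its reduction would vanish on all of $\mathbb F_p^d$.

At $w_j$, the members of $\mathcal E_D$ take values in the annihilator of $w_j$ and $x_j$, which has dimension $n-1$. So all $n\times n$ minors formed from members of $\mathcal E_{D_n}$ vanish at every $w_j$, and hence identically. Thus the ranks of $\mathcal E_{D_0}\subseteq\cdots\subseteq\mathcal E_{D_n}$ over the field $\R(w)$ are at most $n-1$. For some $l<n$, the spaces $\mathcal E_{D_l}$ and $\mathcal E_{D_{l+1}}$ have equal rank. Their common kernel has dimension at least two. By Cramer's rule it contains a polynomial vector $x(w)$ of degree at most $nD_l$ with $w\wedge x(w)\not\equiv0$. Now \eqref{approx} gives
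\begin{equation}\label{small}
\zeta_i(r_i(w))\,x(w)\ll\tau^{m_l}\qquad(w\in O).
\end{equation}

Let $\mathcal Y$ be the cone of complex rows $\zeta$ such that $\zeta x(w)=0$ whenever $\zeta w=0$. It is defined by polynomials of degree at most $nD_l+1$, namely the coefficients of $A\mapsto\zeta x(A\zeta^{\top})$ on skew-symmetric matrices $A$. Each irreducible component of $\mathcal Y$ lies in a hyperplane. Otherwise (B) would make $x(w)$ proportional to $w$ for general $w$.

For $r$ in a small fixed interval around $\lim r_i(w_1)$, the hyperplane $\ker\zeta_i(r)$ meets $O$ in a ball of fixed radius, and $r_i(w)=r$ on this ball. By \eqref{small}, the defining polynomials of $\mathcal Y$ are $O(\tau^{m_l})$ at $\zeta_i(r)$. By (L), $\operatorname{dist}(\zeta_i(r),\mathcal Y)\ll\tau^n$. Hence, along a subsequence, there is a fixed real vector $y\ne0$ with $\zeta_i(r)y\ll\tau^n$ on a set of $r$ of measure $\gg1$. With $b=k_iy$ we have
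\[
\zeta_i(r)y=b_0+\sum_{\nu=1}^n\frac{r^\nu\tau^{\nu-1}}{\nu!}\,\varphi^{(\nu)}(s_i)\cdot\hat b+O(\tau^n).
\]
So $b_0$ and all $\varphi^{(\nu)}(s_i)\cdot\hat b$ tend to $0$. By \eqref{wr}, $k_iy\to0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{step}(i)}\label{end}
Take $q=p$ from Lemma~\ref{rigid}.

Step 1: In Case 1 of Lemma~\ref{key}, for any fixed $R'$ and any points $a_i$, infinitely many of the nodes have an $R'$-good successor of type $\eta'$.

Under $(\beta)$, take admissible roots $(u_rk,w)$ with a common $k$, one for each residue class. The vectors given by Lemma~\ref{transfer} satisfy the hypotheses of Lemma~\ref{rigid} for a fixed large $B$. So one of the successors satisfies (b).

Under $(\alpha)$, Lemma~\ref{ivt}(i) gives an admissible root $(k',w_2)$ at which $Z(w_2)$ meets $Z(w_1)$ transversally. We may take $w_2$ primitive and much longer than $w_1$. Move $k'$ slightly within $Z(w_2)\cap\Omega$, so that the root stays admissible and
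\[
0<|(k'w_1)_0|<(R'|k'w_2|)^{-n}.
\]
Then the successors given by Lemma~\ref{transfer} satisfy (a) with $x=\gamma_iw_1$.

Step 2: Suppose that (i) fails. Then there are $R_i\to\infty$ and $R_i'$ such that, for each $i$, some $R_i$-good nodes of arbitrarily large height have no $R_i'$-good successor of type $\eta'$ for some $a$. Call these nodes exceptional.

Fix $i$. As $Y\le R_i^2H$, Step 1 gives a constant $C_i$ such that $e^{t(x)}\le C_iH$ for all companions of all exceptional nodes of large height. We may assume $C_i\ge R_i^2+R_i'^2$. Put $B_i=C_i^{d+1}$, and only now choose one such node $(v_i,\sigma_i)$, with $\log H_i\ge\max(i,t_0(B_i))$.

Since $R_i\to\infty$, Lemma~\ref{key} applies to a subsequence of these nodes. In both of its cases, $H_i\le e^{t_i}\le C_iH_i$ for large $i$. By \eqref{adm} and Lemma~\ref{transfer} we get successors from vectors $w_j$ in all classes modulo $p$. Their zeros lie in $I_i$, and
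\[
|I_i|\le H_i^{-d}\le B_ie^{-dt_i}.
\]
As $B_i\to\infty$, the other hypotheses of Lemma~\ref{rigid} also hold for large $i$, with $B=B_i$ and $s$ one of these zeros. Moreover $R_i'^2|w_j|\le B_ie^{t_i}$. So one of the successors satisfies (b) for $R_i'$. This is a contradiction.

Step 3: It remains to find initial nodes. Let $I_i$ shrink to the midpoint of $J_0$. By (E) we can take $t_i$ so large that every point of $G/\Gamma$ is frequent and $N_i\ge e^{t_i}$. Choose a root $(k,w)$ of type $\eta'$ such that all horizontal vectors of $k\Z^d$ are proportional to $kw$. The nodes from Lemma~\ref{transfer} satisfy (b) for any fixed $R'$ and large $i$, since otherwise we would get a second horizontal direction in the limit. \qed

\section{The analytic case and concluding remarks}\label{an}

Let $\varphi$ be analytic. To prove Proposition~\ref{step}(ii) we must exclude second hyperplanes whose height is a large power of the height of the first.

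\begin{lemma}\label{count}
There is a residue class $w_\ast+q\Z^d$ with the following property. Let $\mathcal A(Q)$ be the set of $s\in J$ with $w(s)=x(s)=0$ for some linearly independent $w\in w_\ast+q\Z^d$ and $x\in\Z^d$ of norm at most $Q$. Then $\#\mathcal A(Q)\ll_\kappa Q^\kappa$ for every $\kappa>0$.
\end{lemma}

\begin{proof}
Let $\mathcal V\subseteq\mathbb P^n(\C)$ be the Zariski closure of the curve. It is irreducible and lies in no hyperplane. Every infinite subset of $\varphi(J)$ is Zariski dense in it, by analyticity. Write $w^\perp$ for the hyperplane defined by $w$. There is a non-zero polynomial $P$ such that the conclusions of (B) hold for $\mathcal V\cap w^\perp$ whenever $P(w)\ne0$.

Case 1: $\dim\mathcal V\ge2$. Write $P$ as a combination of integer polynomials with coefficients independent over $\Q$. Reducing one of them modulo a large prime gives a residue class on which $P\ne0$. The set
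\[
\{(w,x,s)\in\R^d\times\R^d\times J:\ P(w)\ne0,\ w\wedge x\ne0,\ w(s)=x(s)=0\}
\]
is definable in the o-minimal structure $\R_{\rm an}$. We apply the semi-rational form of the Pila--Wilkie theorem \cite[Corollary~7.2]{hp}. It says that the points with $(w,x)$ rational of height at most $Q$ give $O(Q^\kappa)$ values of $s$, unless the set contains a continuous path along which $(w,x)$ is semi-algebraic and $s$ is not constant.

Suppose there is such a path. Then there is an irreducible projective family $\mathcal C$, of dimension at most one, of subspaces of codimension two, which contains $w^\perp\cap x^\perp$ for points of the path with infinitely many different $s$. The incidence variety in $\mathcal C\times\mathcal V$ therefore has an irreducible component that maps onto $\mathcal V$. As $\mathcal V$ lies in no hyperplane, $\mathcal C$ is a curve and this component maps onto it. So every member of $\mathcal C$ meets $\mathcal V$ in dimension at least $\dim\mathcal V-1$. For $(w,x)$ as above, the irreducible section $\mathcal V\cap w^\perp$ then lies in $x^\perp$. This contradicts (B).

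Case 2: $\dim\mathcal V=1$. Let $\mathcal V$ have degree $e$ and be defined over a finitely generated field $\mathbb K$. The variety of pairs formed by a point of $\mathcal V$ and a hyperplane through it is irreducible. So the $e$ points of the generic hyperplane section are conjugate over $\mathbb K(w)$. The values at these points of a suitable rational linear combination of the affine coordinates are the $e$ distinct roots of an irreducible polynomial $P_1(w,Z)\in\mathbb K[w,Z]$. After multiplying $P$ by another polynomial, the same description of the roots holds for each $w$ with $P(w)\ne0$.

The $w\in\Q^d$ for which $P(w)\ne0$ and $P_1(w,Z)$ is irreducible over $\mathbb K$ include a Hilbert subset of $\Q^d$. This follows from \cite[Corollary~12.2.3]{fj}, if we treat a transcendence basis of $\mathbb K$ as further variables. By Schinzel~\cite{schinzel}, every Hilbert subset of $\Q^d$ contains a residue class. For $w$ in this class, the points of $\mathcal V\cap w^\perp$ are conjugate over $\mathbb K$ and span $w^\perp$. An integer vector $x$ vanishing at one of them vanishes at all of them, so it is proportional to $w$. Thus $\mathcal A(Q)$ is empty.
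\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}(ii)]
Take $q$ and $w_\ast$ from Lemma~\ref{count}, and suppose there are counterexamples with $H_i\to\infty$. As $R_i=H_i^m\to\infty$, Lemma~\ref{key} applies to a subsequence. We have $e^{t_i}\gg X_i\ge H_i^2$, and so $N_i\gg e^{t_i/2}$. Hence $\mathcal A(e^{(2m'+2)t_i})$ has $o(N_i)$ points, and we can include it in $\mathcal A_i$ in Lemma~\ref{transfer}. By \eqref{adm} there is an admissible root with $w\equiv w_\ast$ modulo $q$. The resulting successors have $H'\asymp e^{t_i}$, and they satisfy (b) with $R'=H'^{m'}$. This is a contradiction.

Initial nodes are obtained in the same way from the intervals and times in Step 3 of \S~\ref{end}.
\end{proof}

This completes the proof of Theorems~\ref{thm1} and~\ref{thm2}.

Non-degeneracy cannot be replaced by the weaker hypothesis of~\cite{kmw} that $M$ lies in no rational hyperplane. Khintchine's construction gives totally irrational $(\xi_1,\xi_2)$ with $\psi^\ast_{(\xi_1,\xi_2)}(Q)=o(Q^{-n})$, see~\cite{kmw}. For $n\ge3$, the Dirichlet constant then vanishes on all of $\{(\xi_1,\xi_2)\}\times\R^{n-2}$.

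We have proved the Liouville property only for analytic $M$, and do not know whether it holds for all smooth $M$. The obstacle is that Lemma~\ref{rigid} only controls hyperplanes of comparable height. Our argument is also ineffective, and it gives no lower bound for the Hausdorff dimension of the level sets of $\Theta^\ast$ on $M$.

\end{document}
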